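\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline\partial}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\de}{d}
\DeclareMathOperator{\ch}{ch}
\newcommand{\step}[2]{\smallskip\noindent\texttt{Step #1} -- {\itshape #2}.\ }
\newcommand{\intro}[2]{\medskip\noindent{\bfseries Theorem (see Theorem \ref{#1}).} {\itshape #2}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Optimal Fr\"olicher-type inequalities\\ on compact complex manifolds}
\author{Claude}
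\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

On a compact K\"ahler manifold, Hodge theory identifies the de Rham, Dolbeault, Bott-Chern, and Aeppli cohomologies. Without a K\"ahler metric, only some inequalities between their dimensions survive, and one would like to know all of them.

Let $X$ be a compact complex manifold. Write $b_k$ for its Betti numbers and, for $\sharp\in\{\delbar,\del,BC,A\}$, write $h^{p,q}_\sharp$ for the dimensions of its Dolbeault, conjugate Dolbeault, Bott-Chern, and Aeppli cohomology groups. A.~Fr\"olicher proved that $b_k\le\sum_{p+q=k}h^{p,q}_\delbar$, \cite{Fr}. The first main result of D.~Angella's thesis \cite{An}, obtained with A.~Tomassini, \cite{ATo}, states that
\begin{equation}\label{eq:AT-bigraded}
h^{p,q}_{BC}+h^{p,q}_A\;\ge\;h^{p,q}_\delbar+h^{p,q}_\del\;,
\end{equation}
that consequently
\begin{equation}\label{eq:AT}
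\Delta^k\;:=\;\sum_{p+q=k}\left(h^{p,q}_{BC}+h^{p,q}_A\right)-2\,b_k\;\ge\;0\;,
\end{equation}
and that $\Delta^k=0$ for every $k$ if and only if $X$ satisfies the $\del\delbar$-Lemma. Refinements involving further cohomologies were given by D.~Popovici, J.~Stelzig, and L.~Ugarte, \cite{PSU}, and by J.~Stelzig and S.~O. Wilson, \cite{SW}; upper bounds were given by D.~Angella and N.~Tardini, \cite{ATa}. These works do not determine which inequalities hold in a given dimension. Even the list of universal linear \emph{equalities} was left open, see \cite{St2}, \cite[Question 2.9]{St3}.

\medskip

We first show that \eqref{eq:AT} is the sum of two members of a larger family of inequalities.

\intro{thm:mixed}{Let $X$ be a compact complex manifold, and let $\epsilon=(\epsilon_{-1},\ldots,\epsilon_k)\in\{0,1\}^{k+2}$. Let $\sharp_p$ be $\delbar$, $\del$, $A$, $BC$ when $(\epsilon_{p-1},\epsilon_p)$ is, respectively, $(1,1)$, $(0,0)$, $(0,1)$, $(1,0)$. Then
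\begin{equation}\label{eq:mixed}
b_k\;\le\;\sum_{p=0}^k h^{p,k-p}_{\sharp_p}\;.
\end{equation}
Equality holds for every $\epsilon$ if and only if $\Delta^k=0$.}

Constant sequences give Fr\"olicher's inequality, and the two alternating sequences add up to \eqref{eq:AT}. On the Iwasawa manifold, for instance, both classical inequalities give $b_2\le 11$, whereas \eqref{eq:mixed} gives the exact value $b_2\le h^{0,2}_A+h^{1,1}_{BC}+h^{2,0}_A=8$; see the tables in \cite{An}. Some cases of low degree also follow from standard exact sequences.

Our main result is that nothing is missing from this family. By a \emph{Fr\"olicher-type inequality} in dimension $n$ we mean an inequality $F\ge0$, where $F$ is a real linear form in the numbers $b_k$, $h^{p,q}_\sharp$ that vanishes on all compact K\"ahler $n$-folds.

\intro{thm:optimal}{Let $n\ge3$ and $1\le k\le n$. A Fr\"olicher-type inequality involving only numbers of total degree $k$ holds on every compact complex $n$-fold if and only if, on such manifolds, it is a non-negative linear combination of \eqref{eq:AT-bigraded}, \eqref{eq:mixed}, $h^{k,0}_{BC}\le h^{k,0}_\delbar$, and, for $k=1$, $2h^{1,0}_{BC}\le b_1$.}

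The degrees $k>n$ follow by duality. For threefolds we also determine the inequalities that mix different degrees, Theorem \ref{thm:threefolds}. For $n\ge4$ we do not settle that case, see Remark \ref{rem:open}.

\medskip

To exclude further inequalities one has to construct manifolds. The double complex of forms is a direct sum of squares and zigzags, \cite{KQ,St1}, and the problem is to prescribe the zigzags. The terminology in the next statements is recalled in \S\ref{sec:prel}.

\intro{thm:middle}{Let $n\ge3$. For every finite conjugation-invariant family of admissible proper zigzags of degree $n-1$, there is a compact complex $n$-fold whose proper zigzags are exactly the given ones and their duals.}

In particular, the Fr\"olicher spectral sequence of an $n$-fold can have $\de_{n-1}\neq0$, which is optimal. The examples with $\de_r\ne0$ by L.~Bigalke and S.~Rollenske have dimension $4r-2$, \cite{BR}, see also \cite{KaS}; ours have dimension $r+1$. A variant of the construction answers the linear part of J.~Stelzig's question, in the integral form recorded as a conjecture in \cite[\S2]{Ch}.

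\intro{thm:relations}{Let $n\ge3$. Every integer-valued function on the admissible zigzags that is invariant under conjugation and duality is an integral linear combination of the multiplicity functions of compact complex $n$-folds.}

Our manifolds are finite quotients of elliptic bundles over projective manifolds. Several ingredients come from earlier work. The use of finite groups to isolate a Hodge type, combined with the varieties of L.~Godeaux and J.-P. Serre, follows S.~Schreieder, \cite{Sc}. Finite quotients of nilmanifolds were used to remove zigzags in \cite{SfT,KaS}. Representing multiples of cycles by means of vector bundles goes back to S.~L. Kleiman, \cite{Kl}. The additional idea here is to fix the Chern class of the elliptic bundle once and for all, and to encode the zigzags in the homology class of its base.

\medskip

The paper is organized as follows. After the preliminaries in \S\ref{sec:prel}, we prove the inequalities in \S\ref{sec:mixed}. The geometric tools are developed in \S\ref{sec:tools}, and the examples are constructed in \S\ref{sec:examples}. The optimality is proven in \S\ref{sec:optimal}, and the linear relations are determined in \S\ref{sec:relations}.

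\section{Preliminaries on double complexes}\label{sec:prel}

In this section, we fix the terminology and recall the facts that we need from \cite{St1}; see also \cite{KQ} and \cite[\S2]{St3}.

Every bounded double complex of $\C$-vector spaces is a direct sum of \emph{squares} and \emph{zigzags}, with uniquely determined multiplicities. Squares contribute to no cohomology. A morphism inducing isomorphisms on $H_\del$ and $H_\delbar$ preserves the multiplicities of all zigzags. A one-dimensional zigzag is a \emph{dot}; we call the other ones \emph{proper}. A proper zigzag \emph{of degree $k$} has \emph{sources} in consecutive bidegrees of total degree $k$, which $\del$ and $\delbar$ map to \emph{sinks} of total degree $k+1$. We call it \emph{outer} if it has a sink of bidegree $(k+1,0)$ or $(0,k+1)$, and we call it an \emph{arrow} if it has length two.

A zigzag is \emph{admissible} in dimension $n$ if it lies in $[0,n]^2$ and, when proper, avoids the four corners. On a compact complex $n$-fold $X$ only admissible zigzags occur. Their multiplicities are finite and invariant under conjugation $Z\mapsto\bar Z$ and under the duality $Z\mapsto Z^\vee$ induced by $(p,q)\mapsto(n-p,n-q)$. Duality exchanges the proper zigzags of degrees $k$ and $2n-1-k$, so it is enough to know those of degree at most $n-1$. Outer admissible zigzags have degree at most $n-2$. The zigzags of $X\times\CP^s$ are the translates of those of $X$ by $(i,i)$, for $0\le i\le s$.

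As a matter of notation, when $k$ is fixed we write $h_\sharp(p):=h^{p,k-p}_\sharp$. A dot in bidegree $(p,k-p)$ contributes $1$ to $b_k$ and to each $h_\sharp(p)$. Suppose that the components of total degree $k$ of a proper zigzag sit at $p\in[i,j]$. Its non-zero numbers of degree $k$ are equal to $1$, and they are the following.
\begin{itemize}
\item If these components are sources: $h_A(p)$ for $p\in[i,j]$; $h_\delbar(i)$ if the source at $i$ is $\delbar$-closed; $h_\del(j)$ if the source at $j$ is $\del$-closed; $b_k$ if both conditions hold.
\item If they are sinks: $h_{BC}(p)$ for $p\in[i,j]$; $h_\del(i)$ if the sink at $i$ is not $\del$-exact; $h_\delbar(j)$ if the sink at $j$ is not $\delbar$-exact; $b_k$ if both conditions hold.
\end{itemize}
We refer to this as the \emph{counting rule}.

For a double complex $K$, let $\tau_mK$ be the subcomplex generated by the elements of total degree at most $m$. In any decomposition of $K$, it is the sum of the summands generated in those degrees. Hence the proper zigzags of degree at most $m$ depend only on $\tau_mK$.

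Finally, by D.~Kotschick and S.~Schreieder, \cite{KoS}, the Hodge diamonds of compact K\"ahler $n$-folds generate the group of all integer arrays satisfying $h^{p,q}=h^{q,p}=h^{n-p,n-q}$.

\section{A family of Fr\"olicher-type inequalities}\label{sec:mixed}

\begin{thm}\label{thm:mixed}
On a compact complex manifold, \eqref{eq:mixed} holds for every $\epsilon\in\{0,1\}^{k+2}$. Equality holds for every $\epsilon$ if and only if $\Delta^k=0$.
\end{thm}

\begin{proof}
It suffices to check \eqref{eq:mixed} on a zigzag with $b_k=1$. This is clear for a dot. Suppose that the zigzag has sources at $p\in[i,j]$, where necessarily $i<j$. If neither $p=i$ nor $p=j$ contributes to the right-hand side, then $\sharp_i\notin\{\delbar,A\}$ and $\sharp_j\notin\{\del,A\}$. This means that $\epsilon_i=0$ and $\epsilon_{j-1}=1$. Hence $(\epsilon_{p-1},\epsilon_p)=(0,1)$ for some $i<p<j$, and this $p$ contributes $h_A(p)=1$. If instead the zigzag has sinks at $p\in[i,j]$ and neither end contributes, then $\epsilon_i=1$ and $\epsilon_{j-1}=0$. Hence some $i<p<j$ contributes $h_{BC}(p)=1$.

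Replacing $\epsilon$ by $1-\epsilon$ exchanges $\delbar$ with $\del$ and $A$ with $BC$. By \eqref{eq:AT-bigraded}, the right-hand sides for $\epsilon$ and $1-\epsilon$ add up to at most $2b_k+\Delta^k$, with equality when $\epsilon$ is alternating. The second statement follows.
\end{proof}

\section{Elliptic bundles over projective manifolds}\label{sec:tools}

In this section, we compute the zigzags of low degree of certain elliptic bundles, and we construct bases for them with prescribed cup products. We set $E:=\C/\Z[i]$, we denote by $\mu_s$ the group of $s$-th roots of unity, and we omit the symbol $\wedge$ in products. Cohomology has complex coefficients unless otherwise stated.

\subsection{A finite-dimensional model}\label{subsec:model}

Let $G$ be a finite Abelian group acting diagonally on $E^s$ by fourth roots of unity, and let $\chi\colon G\to\mu_4$ be a character. Let $\omega$ be a constant $2$-form on $E^s$ of weight $\chi$, that is, $g^*\omega=\chi(g)\omega$. Assume that $\omega$ has coefficients in $\Z[i]$ and that $\omega^{0,2}=0$. Write $\omega=\sum_j\de z_j\,\de\beta_j$, where each $\beta_j$ is a $\Z[i]$-linear combination of the $z_l,\bar z_l$ and $z_j\beta_j$ has weight $\chi$. The law
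\[
(z,w)\cdot(z',w')\;:=\;\Bigl(z+z',\;w+w'+\sum_j\beta_j(z)\,z'_j\Bigr)
\]
makes $\C^s\times\C$ a group whose left translations are holomorphic. Its left quotient $N$ by $\Z[i]^{s+1}$ is a holomorphic principal $E$-bundle over $E^s$. The $(1,0)$-form $\xi:=\de w-\sum_j\beta_j\de z_j$ descends to $N$ and satisfies $\de\xi=\omega$. The action of $G$ lifts to $N$ by $w\mapsto\chi(g)w$, and $\xi$ has weight $\chi$.

Given a compact K\"ahler manifold $Y$ with a free $G$-action and an equivariant holomorphic map $Y\to E^s$, set
\[
X\;:=\;\left(Y\times_{E^s}N\right)/G\;,\qquad \cM(Y)\;:=\;\left(H(Y)\otimes\wedge\langle\xi,\bar\xi\rangle\right)^G\;.
\]
Thus $\dim X=\dim Y+1$. We make $\cM(Y)$ a double complex by declaring $H(Y)$ closed and setting $\del\xi=[\omega^{2,0}]$, $\delbar\xi=[\omega^{1,1}]$, together with the conjugate relations.

\begin{lem}\label{lem:model}
Let $\cH$ be a $G$-stable bigraded space of closed forms on $Y$ mapping isomorphically to $H(Y)$. Suppose that the product of every invariant element of $\cH$ of degree at most $m-2$ with every pure-type component of $\omega$ or $\bar\omega$ lies in $\cH$. Then $X$ and $\cM(Y)$ have the same proper zigzags of degree at most $m$.
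\end{lem}

\begin{proof}
The group $E$ acts holomorphically on $Y\times_{E^s}N$. Its $(0,1)$-generator $V$ acts on forms as $\delbar\iota_V+\iota_V\delbar$, hence as zero on Dolbeault cohomology. No non-trivial character of $E$ is annihilated by $V$, so $E$ acts trivially on Dolbeault cohomology. Let $A:=\wedge^{\bullet,\bullet}Y$. By averaging and conjugation, the inclusion of
\[
K\;:=\;\left(A\oplus\xi A\oplus\bar\xi A\oplus\xi\bar\xi A\right)^G
\]
in $\wedge^{\bullet,\bullet}X$ induces isomorphisms on $H_\delbar$ and $H_\del$.

Fix an invariant K\"ahler metric on $Y$, and let $A_0$ be the orthogonal complement of the harmonic forms. It is a $G$-stable subcomplex that is \emph{acyclic}, in the sense that $H_\del=H_\delbar=0$, and $A=\cH\oplus A_0$. We modify $K$ in four steps.
\begin{enumerate}
\item Replace $\xi\bar\xi A$ by $\xi\bar\xi\cH$. This gives a subcomplex with acyclic quotient.
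\item Replace $\xi\bar\xi\cH$ by $\xi\bar\xi\cH^{\le m-2}$. This does not change $\tau_m$.
\item Replace $\xi A\oplus\bar\xi A$ by $\xi\cH\oplus\bar\xi\cH$. By the hypothesis this gives a subcomplex, and the quotient is acyclic.
\item Divide by the acyclic subcomplex $A_0^G$.
\end{enumerate}
None of these steps changes the proper zigzags of degree at most $m$. The result is a subcomplex of $\cM(Y)$ containing all its elements of degree at most $m$.
\end{proof}

\subsection{Projective manifolds with prescribed cup products}

Let $C$ be the Fermat quartic curve $s^4+t^4=1$. The forms $\de s/t^3$, $s\,\de s/t^3$, $\de s/t^2$ and their conjugates have six distinct weights under $\mu_4\times\mu_4$. After rescaling, their classes therefore lie in $H^1(C;\Q(i))$. We take them as a basis of $H^1(C)$, and we take $\de z,\de\bar z$ as a basis of $H^1(E)$. In both cases we add $1$ and the class of a point, to get a basis of the whole cohomology.

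Let $T$ be a product of copies of $E$ and $C$. Let $G$ act on each factor through $\mu_4$, respectively $\mu_4\times\mu_4$. A \emph{monomial} is a product of basis elements, one from each factor. It is \emph{reduced} if none of them is the class of a point.

\begin{prop}\label{prop:base}
Let $m\ge2$. Let $\phi\colon H^{2m}(T)\to\C$ be a $G$-invariant linear form, defined over $\Q$, that vanishes on all monomials except possibly the reduced ones of type $(m,m)$. Then there are a projective $m$-fold $Y$ with a free $G$-action, an equivariant holomorphic map $Y\to T$, invariant classes $u,u'\in H^{1,1}(Y)$, and a constant $\kappa\ne0$, with the following properties.
\begin{enumerate}
\item[(a)] The natural map $\rho\colon H(T)[u,u']\to H(Y)$ from the polynomial ring is bijective in degrees less than $m$ and injective in degree $m$.
\item[(b)] Let $\theta$ be a monomial having odd degree on some factor of $T$, with $\deg\theta+2i+2j=2m$. Then $\int_Y\theta\,u^iu'^j$ equals $\kappa\,\phi(\theta)$ if $i=j=0$, and vanishes otherwise.
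\item[(c)] Suppose that $T=E^2\times T'$, and let $x,y$ be the coordinate $(1,0)$-forms on $E^2$. For $i\le m-2$, the pairing $(\delta,\delta')\mapsto\int_Yx\bar xy\bar y\,\delta\delta'\,u^{m-2-i}$ is non-degenerate on the part of degree $i$ of $H(T')[u,u']$.
\end{enumerate}
\end{prop}

\begin{proof}
\step{1}{An algebraic class}
By \cite[Proposition 15]{Se}, there is a smooth complete intersection $P$ in a projective space, of dimension greater than $m$, on which $G$ acts linearly and freely. Let $u'$ be its hyperplane class. Set $B:=T\times P$ and $b:=\dim B$. Let $\ell$ be a positive multiple of the sum of $u'$ and of the point classes of the factors of $T$, chosen so that it descends to an ample line bundle $\mathcal L$ on $B/G$.

Define $\gamma_T\in H(T;\Q)$ by $\int_T\gamma_T\,\theta=\phi(\theta)$. Let $\gamma\in H^{2(b-m)}(B;\Q)^G$ be its product with the class of a point of $P$. The space $H^{1,1}(T)$ has a basis defined over $\Q(i)$, so it is spanned by divisor classes. Moreover, $H^{p,p}(T)$ is spanned by products of $(1,1)$-classes. Hence $\gamma_T$ is a rational polynomial in divisor classes, and $\gamma$ comes from an algebraic class on $B/G$. Since $\phi$ is supported on reduced monomials, $\gamma_T$ is annihilated by the point class of each factor. Therefore
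\[
\gamma\,u'\;=\;\gamma\,\ell\;=\;\gamma^2\;=\;0\;.
\]

\step{2}{A vector bundle}
The Chern character identifies rational $K$-theory with the rational Chow ring, \cite[Example 15.2.16]{Fu}. So there are vector bundles $\mathcal F_1,\mathcal F_2$ on $B/G$ and an integer $e>0$ with $\ch\mathcal F_1-\ch\mathcal F_2=e\gamma$. Choose a surjection $(\mathcal L^{-t})^{\oplus R}\to\mathcal F_2$ with $R>m$, and let $\mathcal F_3$ be its kernel. Set $\mathcal E:=(\mathcal F_1\oplus\mathcal F_3)\otimes\mathcal L^{t+t'}$. Take $t'$ so large that $\mathcal O(1)$ is very ample on the bundle $\mathbb P(\mathcal E)$ of one-dimensional quotients. Since $\gamma\ell=0$, we have $\ch\mathcal E=R\exp(t'\ell)+e\gamma$. Using also $\gamma^2=0$, the push-forward to $B/G$ of the sum of the powers of $u:=c_1(\mathcal O(1))$ is
\[
\sum_js_j\;=\;\exp\Bigl(\sum_{j\ge1}(j-1)!\,\ch_j\mathcal E\Bigr)\;=\;(1-t'\ell)^{-R}+\kappa\gamma\;,\qquad\kappa:=e\,(b-m-1)!\;,
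\]
where $s_j$ has degree $2j$.

\step{3}{The manifold $Y$}
Let $W\to B$ be the pull-back of $\mathbb P(\mathcal E)$. Let $Y\subset W$ be the preimage of a general $m$-dimensional linear section of $\mathbb P(\mathcal E)$. In degrees at most $m$ we have $H(W)=H(T)[u,u']$, so (a) is the Lefschetz hyperplane theorem. Next,
\[
\int_Y\theta\,u^iu'^j\;=\;\int_B\theta\,u'^j\,s_{b-m+i}\;.
\]
If $\theta$ has odd degree on some factor, then the powers of $\ell$ do not contribute. This gives (b). Finally, let $W_0$ be a fibre of $W\to E^2$. Up to a non-zero constant, the pairing in (c) is $\int_{W_0}\delta\delta'u^{\dim W_0-i}$ on $H^i(W_0)$. It is non-degenerate by the Hard Lefschetz theorem.
\end{proof}

\begin{rem}\label{rem:hyp}
Suppose that $T$ is a torus and that $\omega$ is pulled back from a constant form on $T$. Then the hypothesis of Lemma \ref{lem:model} holds on $Y$ with $m=\dim Y$. Indeed, represent $u,u'$ by invariant closed $(1,1)$-forms. Take the polynomials in them, with constant forms on $T$ as coefficients, of total degree at most $m$. By (a), this space can be completed to a space $\cH$ as required.
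\end{rem}

\section{Compact complex manifolds with prescribed zigzags}\label{sec:examples}

In this section, we apply the previous tools to a Chern class whose own contribution is cancelled by a square. The remaining zigzags are then governed by $\phi$.

\subsection{The basic construction}\label{subsec:basic}

Fix $r\ge0$ and $m\ge\max\{2,r+1\}$. Denote the elements of $\hat G:=\mu_4\times\mu_2\times\mu_4^r$ by $(\lambda,\nu,\zeta_1,\ldots,\zeta_r)$, and set
\[
\chi:=\lambda\nu\;,\qquad\zeta:=\zeta_1\cdots\zeta_r\;,\qquad G:=\ker(\chi\zeta)\;.
\]
Let $T:=E^2\times T'$, with $T':=V_1\times\cdots\times V_r\times T_+$. The group $\hat G$ acts as follows.
\begin{itemize}
\item The coordinate forms $x,y$ on $E^2$ have weights $\lambda,\nu$.
\item Each $V_s$ is a product of copies of $E$, whose coordinates have weight $\zeta_s$ or $\zeta_s^{-1}$.
\item $T_+$ is a product of copies of $E$ with the trivial action.
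\end{itemize}
For $(c_1,c_2)\in\{(1,0),(0,1),(1,1)\}$, the form
\[
\omega\;:=\;x\,(c_1y+c_2\bar y)
\]
has weight $\chi$. Given $\phi$, we obtain $Y$ from Proposition \ref{prop:base}, and then an $(m+1)$-fold $X$ from \S\ref{subsec:model}.

Let $D:=H(T')[u,u']$, and let $D_e$ be its part of weight $\zeta^e$. The space $D_1$ vanishes in degrees less than $r$. Its part $M$ of degree $r$ is spanned by the monomials $a_1\cdots a_r$, where $a_s\in H^1(V_s)$ has weight $\zeta_s$. Consider the double complex
\[
\cM_0\;:=\;\left(H(T)[u,u']\otimes\wedge\langle\xi,\bar\xi\rangle\right)^G
\]
and the morphism $\rho\colon\cM_0\to\cM(Y)$. In $\cM_0$, set
\[
U:=\xi M\oplus\bar\xi\bar M\;,\qquad\Sigma:=\del U+\delbar U\;,\qquad\Sigma_0:=\Sigma\cap\ker\rho\;.
\]

\begin{lem}\label{lem:basic}
Let $r+1\le l\le\min\{m,r+2\}$, and suppose that $D_1^{\le l-1}=M$. Then the proper zigzags of $X$ of degree at most $l$ are those of $U\oplus\Sigma/\Sigma_0$.
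\end{lem}

\begin{proof}
\step{1}{The structure of $\tau_l\cM_0$}
Let $\cN$ be the exterior algebra on $x,y,\xi$ and their conjugates, and let $\cN_e$ be its part of weight $\chi^e$. Then $\cM_0=\bigoplus_{e\in\Z/4}\cN_e\otimes D_e$. Write $y^\pm$ for either $y$ or $\bar y$.

The space $\cN_0$ is spanned by the products of $x\bar x$, $y\bar y$, $\xi\bar\xi$, and by $\xi\bar xy^\pm$, $\bar\xi xy^\pm$. We have
\[
\del\delbar(\xi\bar\xi)\;=\;-(c_1^2+c_2^2)\,xy\bar x\bar y\;\ne\;0\;,
\]
so $\xi\bar\xi$ generates a square $Q$. The elements of degree three have differential in $\C\,x\bar xy\bar y$, and the other listed elements, apart from $\xi\bar\xi$, are closed. Hence $\cN_0$ is the sum of $Q$ and of dots. The space $\cN_2$ is spanned by the closed elements $\xi xy^\pm$, $\bar\xi\bar xy^\pm$. The space $\cN_1$ is spanned by $\xi$, by $xy^\pm$, and by elements of degree at least three. The latter enter $\cM_0$ only in degrees at least $r+3>l$. Finally, $\cN_3$ is conjugate to $\cN_1$. Therefore
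\[
\tau_l\cM_0\;=\;\left(Q\otimes D_0^{\le l-2}\right)\oplus(U\oplus\Sigma)\oplus\text{dots}\;.
\]

\step{2}{The kernel of $\rho$ on $\tau_l\cM_0$ is $\Sigma_0$}
In $\tau_l\cM_0$, the coefficients of $\xi$, $\bar\xi$, $\xi\bar\xi$ have degree at most $l\le m$. By Proposition \ref{prop:base}(a), a non-zero homogeneous element of the kernel does not involve $\xi,\bar\xi$ and has degree greater than $m$. It thus has the form $x\bar xy\bar y\,\delta+\sigma$, with $\delta\in D_0^i$, $i\le m-2$, and $\sigma\in\Sigma$. If $\sigma\ne0$, then its degree $r+2$ equals $m+1$, so $i=m-3$. Multiply by $\delta'u^{m-2-i}$, for $\delta'\in D^i$, and integrate over $Y$. The term with $\sigma$ gives zero by (b). Then (c) gives $\delta=0$.

\step{3}{Conclusion}
By (a), in degrees at most $l$ the map $\rho$ misses only a subspace of $H^m(Y)^G$, which consists of closed elements. So $\tau_l\cM(Y)$ is the sum of $\rho(\tau_l\cM_0)$ and of dots. We conclude by Lemma \ref{lem:model} and Remark \ref{rem:hyp}.
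\end{proof}

\begin{prop}\label{prop:short}
Let $n\ge3$ and $1\le j\le n-2$. Let $Z$ be an admissible proper zigzag of degree $j$ with only one source. Then there is a compact complex $n$-fold whose proper zigzags of degree at most $j+1$ add up to $Z\oplus\bar Z$.
\end{prop}

\begin{proof}
Up to conjugation, the source has bidegree $(p,q)$ with $p\ge1$. Take $m=n-1$, $r=j-1$, $\phi=0$, and let $T_+$ be a point. Take $V_s=E$, with weight $\zeta_s$ for $s\le p-1$ and weight $\zeta_s^{-1}$ otherwise. Then $M$ is spanned by one monomial $a$, of type $(p-1,q)$, and $D_1=a\,\C[u,u']$. Choose $(c_1,c_2)$ so that $\xi a$ generates $Z$. Since $r+2\le m$, we have $\Sigma_0=0$, and Lemma \ref{lem:basic} applies with $l=r+2$.
\end{proof}

\subsection{Zigzags in the middle degree}

From now on, $r=m-1$ and $c_1=c_2=1$. Then $\Sigma$ has degree $m+1$, and it has as a basis the monomials $xy^\pm a$, for $a$ a monomial in $M$, and their conjugates. Let $\Sigma'\subset H(T)[u,u']$ be spanned by the other monomials of degree $m+1$, now allowing powers of $u,u'$, that are divisible by $xy^\pm$ or by $\bar xy^\pm$.

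Let $R$ be a finite conjugation-invariant sum of zigzags generated in degree $m$, with no sink of bidegree $(m+1,0)$ or $(0,m+1)$. We fix a basis of $R$ in which all arrows are identities and which conjugation permutes. Let $\pi\colon U\to R^m$ be a bigraded surjection, defined over $\Q(i)$ and commuting with conjugation. Since $\Sigma$ is freely spanned by the $\del$- and $\delbar$-images of a basis of $U$, the map $\pi$ extends to a surjective morphism $\pi\colon U\oplus\Sigma\to R$.

\begin{lem}\label{lem:kernel}
One can choose $T_+$ and $\phi$ so that $\Sigma_0=\Sigma\cap\ker\pi$ and $\rho(\Sigma)\cap\rho(\Sigma')=0$.
\end{lem}

\begin{proof}
Let $\pi_i\colon\Sigma\to\C$ be the coordinates of $\pi$ along the sinks of $R$. Let $(p_i,q_i)$ be the bidegrees of these sinks, so that $1\le p_i,q_i\le m$. For $T_+$ large enough, choose reduced monomials $\theta_i\in H^{m-1}(T_+)$ of type $(m-p_i,m-q_i)$ involving pairwise disjoint sets of factors. Define $\phi'$ by $\phi'(\sigma\theta_i):=\pi_i(\sigma)$ for $\sigma\in\Sigma$, and let $\phi'$ vanish on all other monomials. Set $\phi:=\phi'+\overline{\phi'}$. This form satisfies the hypotheses of Proposition \ref{prop:base}.

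By Poincar\'e duality and (a), an element $\sigma\in\Sigma$ lies in $\ker\rho$ if and only if $\int_Y\sigma\theta=0$ for every monomial $\theta\in H(T)[u,u']$ of degree $m-1$. Each monomial in $\Sigma$ has odd degree on $m+1$ factors of $T$, so its product with $\theta$ still has odd degree on some factor. By (b), the integral vanishes unless $\theta$ is some $\theta_i$ or $\bar\theta_i$. In these cases it equals $\kappa\,\pi_i(\sigma)$, respectively $\kappa\,\overline{\pi_i(\bar\sigma)}$. Since $\ker\pi$ is conjugation-invariant, the first claim follows.

Let $\sigma'$ be a monomial in $\Sigma'$. If $\sigma'\theta_i$ were non-zero and of even degree on all factors, then $\sigma'$ would be divisible by $x\bar xy\bar y\,\bar\theta_i$, which has degree $m+3$. Hence (b) applies, and it gives $\int_Y\sigma'\theta_i=0$. So $\rho(\sigma)\in\rho(\Sigma')$ implies $\pi_i(\sigma)=0$ for all $i$, that is, $\rho(\sigma)=0$.
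\end{proof}

\begin{thm}\label{thm:middle}
Let $n\ge3$, and let $R$ be a finite conjugation-invariant sum of admissible proper zigzags of degree $n-1$. Then there is a compact complex $n$-fold whose proper zigzags add up to $R\oplus R^\vee$.
\end{thm}

\begin{proof}
Take $m=n-1$. By admissibility, $R$ has no outer summand. Let each $V_s$ have $\dim R$ coordinates of weight $\zeta_s$ and as many of weight $\zeta_s^{-1}$. Then $\xi M$ has dimension at least $\dim R$ in every bidegree $(p,q)$ with $p+q=m$, $p\ge1$, $q\ge0$. Map $\xi M$ onto the part of $R^m$ with $p\ge1$, and extend by conjugation. This gives a surjection $\pi\colon U\to R^m$ as above. With the choices of Lemma \ref{lem:kernel}, the complex $U\oplus\Sigma/\Sigma_0$ is the sum of $R$ and of the dots $U\cap\ker\pi$. Lemma \ref{lem:basic}, with $l=m$, determines the proper zigzags of degree at most $n-1$. Duality determines the remaining ones.
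\end{proof}

\begin{cor}
For every $n\ge3$, there is a compact complex $n$-fold whose Fr\"olicher spectral sequence has a non-zero differential $\de_{n-1}\colon E_{n-1}^{0,n-1}\to E_{n-1}^{n-1,1}$. On the other hand, $E_n=E_\infty$ on every compact complex $n$-fold.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:middle} to the zigzag running from the source $(0,n-1)$ to the sink $(n-1,1)$, together with its conjugate. A non-zero $\de_s$ with $s\ge n$ would require a zigzag that is not admissible.
\end{proof}

\subsection{Outer zigzags}

\begin{prop}\label{prop:outer}
Let $Z$ be an outer zigzag of degree $m\ge2$ in the first quadrant. Set $R:=Z$ if $Z=\bar Z$, and $R:=Z\oplus\bar Z$ otherwise. Then there is a compact complex $(m+2)$-fold whose outer zigzags add up to $R$ and some arrows of degree $m$.
\end{prop}

\begin{proof}
\step{1}{The manifold}
If $m\ge3$, take the $V_s$ as in the proof of Theorem \ref{thm:middle}, and let $v$ be a coordinate $(1,0)$-form of weight $\zeta_1$ on $V_1$.

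If $m=2$, take instead $V_1:=C\times E^2$. Here $\zeta_1$ acts on $C$ by $(s,t)\mapsto(\zeta_1s,\zeta_1^{-1}t)$, and on $E^2$ by multiplication. Let $v,v'$ be the basic holomorphic forms on $C$ of weights $\zeta_1,\zeta_1^{-1}$, scaled so that $v$ has periods in $\Z[i]$. Then $v$ is pulled back along a map $C\to E$, which is equivariant for a suitable choice of the origin. The class $v\bar v'\in H^2(C)$ has non-trivial weight, so it vanishes. In this case $M$ is spanned by $v$, $\bar v'$, and the two coordinate $(1,0)$-forms of the factor $E^2$ of $V_1$. The proof of Lemma \ref{lem:kernel} applies unchanged.

Let $R'$ be the quotient of $R$ by its sinks of bidegrees $(m+1,0)$ and $(0,m+1)$. From each conjugation orbit of sources of $R$, choose one source $s$ of bidegree $(p,q)$ with $p\ge q$. Assign to these sources distinct monomials $\xi a_s\in\xi M$ of the same bidegrees, in such a way that $va_s\ne0$ exactly when $\del s$ is a non-zero element of bidegree $(m+1,0)$. For $m\ge3$ this is possible because $p\ge2$, so that we may take $a_s$ divisible by $v$ whenever needed. For $m=2$ it is possible by the description of $M$. Define $\pi\colon U\to R'^m$ by $\xi a_s\mapsto s$, by zero on the other monomials of $\xi M$, and by conjugation. Choose $Y$ by Lemma \ref{lem:kernel}, applied to $R'$.

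Take one more copy of $E$, whose coordinate form $z$ has weight $\chi\zeta_1^{-1}$. Let $X$ be the $(m+2)$-fold obtained in \S\ref{subsec:model} from $Y\times E$ and
\[
\omega\;:=\;x(y+\bar y)+vz\;.
\]
The hypothesis of Lemma \ref{lem:model} holds for this $m$. For $m\ge3$, tensor the space in Remark \ref{rem:hyp} with $\wedge\langle z,\bar z\rangle$. For $m=2$, the hypothesis only asks that $\cH$ contain the components of $\omega$ and $\bar\omega$, whose classes are linearly independent.

Define $\cM_0$ as before, with the new $\omega$ and the additional generators $z,\bar z$. As before, $\tau_m\cM(Y\times E)$ is the sum of $\rho(\tau_m\cM_0)$ and of dots.

\step{2}{A splitting}
Keep the spaces $U$ and $\Sigma$ spanned by the same monomials, and let $\Theta$ be the sum of $vzM$ and its conjugate. Then $K:=U\oplus\Sigma\oplus\Theta$ is a subcomplex of $\cM_0$. A monomial of $K$ can occur only in the differential of a monomial of $U$. So the span $K'$ of the other monomials is a complementary subcomplex.

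We claim that $\rho(K)\cap\rho(\tau_mK')=0$. By Proposition \ref{prop:base}(a), only the components of degree $m+1$ not involving $z,\bar z,\xi,\bar\xi$ have to be considered. They lie in $\Sigma$ for $K$ and in $\Sigma'$ for $\tau_mK'$, so the claim follows from Lemma \ref{lem:kernel}.

The complex $\rho(K)$ is $U\oplus R'^{m+1}\oplus\Theta$, with
\[
\del(\xi a)=\del\pi(\xi a)+vza\;,\qquad\delbar(\xi a)=\delbar\pi(\xi a)\;.
\]
The monomials $\xi a_s$ and their conjugates generate $R$, plus one dot if $R$ has a self-conjugate source: the non-zero elements $vza_s$ and their conjugates restore the deleted sinks. Each remaining monomial of $U$ generates a dot or an arrow.

\step{3}{There is no outer zigzag in $\rho(\tau_mK')$}
It suffices to show that every non-closed monomial of $\cM_0$ of type $(j,0)$, with $j\le m$, lies in $U$. Such a monomial has the form $\xi x^{e_1}y^{e_2}z^{e_3}\theta$, with $e_1,e_2,e_3\in\{0,1\}$ and $\theta\in D$. Its $\hat G$-weight is a power $(\chi\zeta)^e$. Comparing weights, we may take $e=1+e_1+e_3$; moreover $e_2=e_1$, and $\theta$ has weight $\zeta_1^{e_3}\zeta^e$. Since $1\le e\le3$, the monomial $\theta$ involves each $V_s$ with $s\ge2$. It involves $V_1$ as well, unless $e_1=e_3=1$. The bound $j\le r+1$ now forces $e_1=e_2=e_3=0$ and $\theta\in M$.

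Outer zigzags of $X$ have degree at most $m$, so the proof is complete.
\end{proof}

\subsection{Zigzags of degree one}\label{subsec:one}

Up to conjugation, there are six proper zigzags of degree one. They are the intervals in
\[
(0,2)\leftarrow(0,1)\to(1,1)\leftarrow(1,0)\to(2,0)\;.
\]
Three of them have a single source and are covered by Proposition \ref{prop:short}. The zigzag $L:=\left[(0,1)\to(1,1)\leftarrow(1,0)\right]$ and its dual are the only proper zigzags of the standard Hopf $n$-fold. Indeed, that manifold has $b_1=1$, and its non-zero Hodge numbers are $h^{0,0}_\delbar=h^{0,1}_\delbar=h^{n,n-1}_\delbar=h^{n,n}_\delbar=1$. It remains to treat the lengths four and five; we claim no novelty for the following two manifolds.

\begin{prop}\label{prop:one}
There is a compact complex threefold whose only proper zigzag of degree one is the one of length five, with multiplicity one. There is a compact complex threefold in which each zigzag of degree one and length four has multiplicity one.
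\end{prop}

\begin{proof}
For the first statement, apply Lemma \ref{lem:model} with $m=1$, $G$ trivial, $Y=E^2$, and $\omega=xy+i\,x\bar x$.

For the second, we change the complex structure of a Nakamura manifold, \cite{Na}. Let $e^{\pm t_0}$ be the eigenvalues of a matrix in $\mathrm{SL}(2;\Z[i])$ with trace $1+i$. They are neither real nor of modulus one. Consider the group $\C\ltimes\C^2$ with left-invariant forms $x=\de t$, $v_1=e^t\de w_1$, $v_2=e^{-t}\de w_2$. The matrix provides a lattice projecting onto $\Lambda:=\Z t_0+2\pi i\Z$; let $X$ be the quotient. Declare $x$, $\varphi_1:=v_1+v_2$, $\varphi_2:=\bar v_1$ to be of type $(1,0)$. Then
\[
\de\varphi_1=x\,(2\bar\varphi_2-\varphi_1)\;,\qquad\de\varphi_2=\bar x\,\varphi_2\;,
\]
so the structure is integrable. The forms $\bar\varphi_2,\varphi_1$ generate a zigzag of length four from $(0,1)$ to $(2,0)$, which is a direct summand of the complex of invariant forms. That complex is a direct summand of $\wedge^{\bullet,\bullet}X$, by F.~A. Belgun's symmetrization, \cite[Theorem 7]{Be}. So the zigzag occurs in $X$.

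Each copy of it contributes to $h^{0,1}_\delbar$, and so does the dot $\bar x$. It thus suffices to prove that $h^{0,1}_\delbar\le2$. The map $f\colon X\to\C/\Lambda$ is a holomorphic submersion whose fibres are tori, and the bundle $R^1f_*\mathcal O$ is smoothly framed by $\bar\varphi_1,\bar\varphi_2$. We have $\delbar\bar\varphi_1=-\bar x\bar\varphi_1$ and $\delbar\bar\varphi_2=0$. So a section $f_1\bar\varphi_1+f_2\bar\varphi_2$ is holomorphic if and only if $f_2$ is constant and $\del f_1/\del\bar t=f_1$. By Fourier expansion, $f_1$ is a multiple of $e^{\bar t-t}$. This function is not $\Lambda$-periodic, since $e^{t_0}$ is not real. Hence $h^0(R^1f_*\mathcal O)=1$, and the Leray spectral sequence gives $h^{0,1}_\delbar\le2$.
\end{proof}

\section{Optimality of the inequalities}\label{sec:optimal}

\begin{thm}\label{thm:optimal}
Let $n\ge3$ and $1\le k\le n$. Let $F\ge0$ be a Fr\"olicher-type inequality involving only numbers of total degree $k$. It holds on every compact complex $n$-fold if and only if, as a function on such manifolds, $F$ is a non-negative linear combination of the functions
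\[
F_\epsilon:=\sum_ph_{\sharp_p}(p)-b_k\;,\qquad\Delta(p):=h_{BC}(p)+h_A(p)-h_\delbar(p)-h_\del(p)\;,\qquad h^{k,0}_\delbar-h^{k,0}_{BC}\;,
\]
and, for $k=1$, of $b_1-2h^{1,0}_{BC}$.
\end{thm}

\begin{proof}
The first two families are non-negative by Theorem \ref{thm:mixed} and \eqref{eq:AT-bigraded}. The third function is non-negative because $H^{k,0}_{BC}$ consists of the closed holomorphic $k$-forms. The last one is non-negative because closed holomorphic and anti-holomorphic $1$-forms inject jointly in $H^1_{dR}$, by the maximum principle.

Conversely, suppose that $F\ge0$ on all compact complex $n$-folds.

\step{1}{A normal form}
Averaging $F$ under conjugation, and also under duality if $k=n$, does not change its values on $n$-folds. After doing so, $F$ vanishes on every dot, by \cite{KoS}. Hence there are real numbers $\beta,\alpha_p,f_p,g_p$ such that
\[
F=\beta\Bigl(\sum_ph_{BC}(p)-b_k\Bigr)+\sum_p\Bigl(\alpha_p\Delta(p)+f_p\bigl(h_\delbar(p)-h_{BC}(p)\bigr)+g_p\bigl(h_\del(p)-h_{BC}(p)\bigr)\Bigr)\;.
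\]
For $F_\epsilon$ these numbers are $\beta=1$, $f_p=\epsilon_p$, $g_p=1-\epsilon_{p-1}$, and $\alpha_p=\max\{0,\epsilon_p-\epsilon_{p-1}\}$. The counting rule gives the following values; the positions refer to the components of total degree $k$.
\begin{center}
\begin{tabular}{cll}
 & zigzag & value of $F$\\ \hline
(i) & one source at $p$, two sinks & $\alpha_p$\\
(ii) & a $\del$-arrow, or a $\delbar$-arrow, with source at $p$ & $f_p$, or $g_p$\\
(iii) & sources at $p,p+1$, one sink & $f_p+g_{p+1}-\beta$\\
(iv) & sources at $p-1,p,p+1$, two sinks & $f_{p-1}+\alpha_p+g_{p+1}-\beta$\\
(v) & sinks at $p,p+1$, one source & $\beta-f_p-g_{p+1}$\\
(vi) & a $\del$-arrow, or a $\delbar$-arrow, with sink at $p$ & $\beta-g_p$, or $\beta-f_p$\\
(vii) & one sink at $p$, two sources & $\beta+\alpha_p-f_p-g_p$
\end{tabular}
\end{center}

\step{2}{Constraints on the coefficients}
We show that we may assume
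\begin{equation}\label{eq:constraints}
\begin{aligned}
&f_p\ge0\;,\quad g_{p+1}\ge0\;,\quad f_p+g_{p+1}=\beta&&\text{for }0\le p\le k-1\;,\\
&\alpha_p\ge\max\{0,f_p-f_{p-1}\}&&\text{for }1\le p\le k-1\;.
\end{aligned}
\end{equation}

Suppose that $2\le k\le n-1$, and let $Z$ be a non-outer proper zigzag of degree $k$. Apply Theorem \ref{thm:middle} to $Z\oplus\bar Z$ in dimension $k+1$, and multiply by $\CP^{n-k-1}$. On the resulting $n$-fold, $F$ takes the value $2F(Z)$. Hence the non-outer zigzags in (i)--(iv) have non-negative value. So do those in (v), by Proposition \ref{prop:short} with $j=k-1$. Now (ii), (iii), and (v) give the first line of \eqref{eq:constraints}. Then (i) and (iv) give the second line.

Suppose that $k=n$. By Theorem \ref{thm:middle}, $F$ is non-negative on all admissible zigzags of degrees $n-1$ and $n$. For $1\le p\le n-1$, cases (i), (ii), (vi), (vii) give $0\le f_p,g_p\le\beta$ and $\alpha_p\ge\max\{0,f_p+g_p-\beta\}$. For $1\le p\le n-2$, cases (iii) and (v) give $f_p+g_{p+1}=\beta$. Only dots meet the corners $p=0,n$. So we may redefine $f_0:=\beta-g_1$ and $g_n:=\beta-f_{n-1}$ without changing $F$ on $n$-folds. This gives \eqref{eq:constraints}.

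Suppose that $k=1$. Proposition \ref{prop:short} gives $f_0,g_1\ge0$, and the Hopf $n$-fold gives $c:=f_0+g_1-\beta\ge0$. Subtracting $c\,(b_1-h^{1,0}_{BC}-h^{0,1}_{BC})$ from $F$ changes only $\beta$, which becomes $f_0+g_1$. This gives \eqref{eq:constraints}.

\step{3}{The decomposition}
For $0\le t<\beta$, define $\epsilon(t)$ by $\epsilon_{-1}=1$, $\epsilon_k=0$, and, for $0\le p\le k-1$, by $\epsilon_p=1$ exactly when $f_p>t$. Comparing coefficients and using \eqref{eq:constraints}, we get
\begin{align*}
F\;=\;&\int_0^\beta F_{\epsilon(t)}\de t+\sum_{p=1}^{k-1}\bigl(\alpha_p-\max\{0,f_p-f_{p-1}\}\bigr)\Delta(p)\\
&+\alpha_0\Delta(0)+\alpha_k\Delta(k)+g_0\bigl(h^{0,k}_\del-h^{0,k}_{BC}\bigr)+f_k\bigl(h^{k,0}_\delbar-h^{k,0}_{BC}\bigr)\;.
\end{align*}
The first line is a finite non-negative combination of the listed functions. If $k\le n-2$, the four coefficients in the second line are non-negative, by (i), (ii), and Proposition \ref{prop:short} with $j=k$; note that $h^{0,k}_\del-h^{0,k}_{BC}=h^{k,0}_\delbar-h^{k,0}_{BC}$ on manifolds. If $k\ge n-1$, the four functions in the second line vanish on all admissible zigzags, by the counting rule.
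\end{proof}

In dimension three, no restriction on the degrees is needed. Denote by $[Z]$ the sum of the distinct zigzags among $Z,\bar Z,Z^\vee,\bar Z^\vee$.

\begin{thm}\label{thm:threefolds}
A Fr\"olicher-type inequality holds on every compact complex threefold if and only if it holds on $[Z]$ for each of the finitely many admissible proper zigzags $Z$.
\end{thm}

\begin{proof}
Average $F$ under conjugation and duality, so that it vanishes on dots. The condition is then clearly sufficient. Conversely, suppose that $F\ge0$ on all threefolds. By Theorem \ref{thm:middle}, Proposition \ref{prop:short}, and the Hopf threefold, $F(Z)\ge0$ for all $Z$, except possibly when $Z$ or $Z^\vee$ has degree one and length four or five.

Such a $Z$ of degree one is obtained by gluing two zigzags $Z_1,Z_2$, each with one source, along the sink $(1,1)$. Let $Z_3$ be the zigzag with source $(1,1)$ and two sinks. Let $\mathbf e$ be the collection of numbers whose only non-zero entry is $h^{1,1}_A=1$. By the counting rule, modulo dots, the numbers of $Z$ are those of $Z_1\oplus Z_2$ plus $\mathbf e$. Similarly, modulo dots, the numbers of $Z_3\oplus Z_3^\vee$ are $\mathbf e$ plus its dual. Hence $F(Z)=F(Z_1)+F(Z_2)+F(Z_3)\ge0$.
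\end{proof}

\begin{rem}\label{rem:open}
For $n\ge4$, we do not know whether Theorem \ref{thm:threefolds} remains true. In our examples, a zigzag of degree at most $n-3$ comes with its translate by $(1,1)$, and we cannot separate the two. We also do not control the number of dots. Thus we make no claim about inequalities that fail to be equalities in the K\"ahler case, such as the upper bounds in \cite{ATa}.
\end{rem}

\section{Linear relations between cohomological invariants}\label{sec:relations}

\begin{thm}\label{thm:relations}
Let $n\ge3$. The multiplicity functions of compact complex $n$-folds generate the free Abelian group on the sums $[Z]$, where $Z$ is an admissible zigzag. In particular, every admissible zigzag occurs in dimension $n$, and every universal linear relation or congruence between multiplicities follows from conjugation, duality, and admissibility.
\end{thm}

\begin{proof}
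Let $\mathcal V$ be the subgroup generated by the manifolds. It contains $[Z]$ for every dot $Z$, by \cite{KoS}.

\step{1}{Non-outer zigzags}
Let $Z$ be proper and non-outer, of degree $k\le n-1$. We argue by descending induction on $k$. There is a manifold $X$ of dimension $n_0:=\max\{3,k+1\}$ whose proper zigzags add up to the $n_0$-dimensional sum $[Z]$. For $k\ge2$ this is Theorem \ref{thm:middle}. For $k=1$ it follows from Proposition \ref{prop:short} or from the Hopf threefold. The product $X\times\CP^{n-n_0}$ has no outer zigzag. Its proper zigzags of degree at most $k$ are just $Z$ and, if different, $\bar Z$. By induction, $[Z]\in\mathcal V$.

\step{2}{Outer zigzags}
Let $Z$ be outer, of degree $k\le n-2$. By \texttt{Step 1}, we may disregard all non-outer zigzags. Multiplication by a projective space does not change the outer ones, so we may use manifolds of dimension $k+2$. Proposition \ref{prop:short} gives $[Z]\in\mathcal V$ when $Z$ has one source, and in particular for arrows. Then Proposition \ref{prop:outer} gives $[Z]\in\mathcal V$ for $k\ge2$. For $k=1$, the first threefold in Proposition \ref{prop:one} settles length five. The second one then settles length four, because all its other outer zigzags have already been treated.
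\end{proof}

\end{document}
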